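\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amsfonts,bm}

\begin{document}

\newcommand\<{\langle}
\renewcommand\>{\rangle}
\renewcommand\d{\partial}
\newcommand\tr{\mathop{\mathrm{Tr}}}
\newcommand\g{g_5}
\newcommand\grpp{g_{\rho\pi\pi}}
\newcommand\sect[1]{\emph{#1}---}

\title{The Quark Triangle and the Holographic Model of Hadrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the three-current correlator of QCD requires an $F^3$
term in the five-dimensional action for mesons, and fixes its
coefficient. Contrary to earlier claims, this term contributes to the
$\rho\pi\pi$ vertex. It cancels exactly the part of the holographic
pion form factor that conflicts with asymptotic freedom. With no new
parameter, the rms error of the hard-wall model on its seven standard
observables falls from 8.6\% to 5.5\%. We prove that minimally coupled
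models cannot go below 6.2\% in the chiral limit, or 5.9\% with a
quark-mass correction of the size found here, whatever their metric,
dilaton and condensate profile. In an exactly solvable background the
new term changes $m_\rho^2/(\grpp f_\pi)^2$ from 3 to 25/12. The
measured value is 1.94.
\end{abstract}
\maketitle

\sect{Introduction.}%
The hard-wall model of Erlich, Katz, Son and Stephanov
(EKSS)~\cite{EKSS} and of Da Rold and Pomarol~\cite{DP} describes the
lightest mesons by gauge fields and a scalar in a slice of anti-de
Sitter (AdS) space. The two-point function of quark currents fixes the
gauge coupling. Three parameters remain, and EKSS fit seven observables
with an rms error of 9\%. Their largest discrepancy is in $\grpp$, and
they remarked that this coupling might depend on an omitted term cubic
in the field strength.

Much of the later work has changed the
background~\cite{KKSS,ETW,BRW,Shen}. The small value of $\grpp$ has
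persisted, and the pion form factor lies above the
data~\cite{KL,GR}. Additional operators~\cite{KKW} and
fields~\cite{DHR} have been tried, at the cost of new couplings. The
$F^3$ term was studied with a free coefficient in
Ref.~\cite{Grigoryan}. That paper and Ref.~\cite{KL} concluded that it
cannot affect the coupling of a vector meson to two pions.

In this Letter we first show that no change of background can repair
the fit. We then determine the coefficient of $F^3$ from QCD, by
extending the EKSS matching from two currents to three. The ingredients
are known in conformal field theory. The parity-even three-current
correlator has two structures~\cite{Schreier}, a bulk Yang-Mills action
yields the supersymmetric combination of them rather than the
free-fermion one, and an $F^3$ vertex changes the
combination~\cite{FMMR,HM}. To our knowledge this has not been used to
fix the action for mesons. We find that the resulting term does couple
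to pions, and we work out its consequences. Every number below follows
from a closed formula or from a short power series that can be summed
by hand.

\sect{Minimal models.}%
We work in Euclidean signature with two flavors and the metric
$ds^2=a(z)^2(dz^2+dx^2)$, $0<z\le z_m$. The vector and axial fields are
$V,A=(A_L\pm A_R)/2$. We call a model \emph{minimal} if its Lagrangian
in the $\pi$-$\rho$-$a_1$ sector is the gauge-covariant completion of
\begin{equation}\label{Lmin}
 {\cal L}=\frac{w(z)}4\left[(F^a_{V})^2+(F^a_{A})^2\right]
 +\frac{u(z)}2(\d_M\pi^a-A^a_M)^2 ,
\end{equation}
with flat contraction of indices. The positive functions $w$ and $u$
are arbitrary, and $z_m$ may be infinite. They encode the metric, the
dilaton and the scalar potential. The hard wall has
\begin{equation}\label{hw}
 a=\frac1z,\quad w=\frac1{\g^2z},\quad u=\frac{(m_qz+\sigma z^3)^2}{z^3},
\end{equation}
with $\g^2=12\pi^2/N_c=4\pi^2$. In the chiral limit we also allow
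$u=0$, with the symmetry broken at the infrared (IR)
boundary~\cite{SS,HS,SaSu}.

The vector modes obey $(w\psi_n')'=-m_n^2w\psi_n$, with
$\psi_n(0)=w\psi_n'(z_m)=0$ and $\int dz\,w\psi_n^2=1$. For the pion we
take $A_z=0$ and $A_\mu=\d_\mu\varphi$, and define $y=w\varphi'$. The
profiles satisfy~\cite{EKSS}
\begin{equation}\label{pion}
 y'=-u(\pi-\varphi),\qquad u\pi'=m_\pi^2\,y ,
\end{equation}
with $\varphi(0)=0$ and $y(\pi-\varphi)=0$ at $z_m$. For $m_q\ne0$ one
has $\pi(0)=0$, while for $m_q=0$ the profile $\pi$ is constant. The
density
\begin{equation}\label{P}
 P(z)=y^2/w+u(\pi-\varphi)^2
\end{equation}
is normalized to unity. Then $f_\pi=y(0)$, and the couplings of a
minimal model are $g_{n\pi\pi}=\int dz\,\psi_nP$.

\sect{A limit on the accuracy of minimal models.}%
Assume that the pion has no nodes: $y\ge0$ and $\pi-\varphi\ge0$. The
first condition holds for the ground state of Eq.~(\ref{pion}). The
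second is automatic in the chiral limit. It also holds whenever $u/w$
crosses $m_\pi^2$ only once, from below, since
$(\pi-\varphi)'=y(m_\pi^2/u-1/w)$. We shall show that
\begin{equation}\label{bound}
 \sum_n\frac{g_{n\pi\pi}^2}{m_n^2}\le\frac{Z^2}{3f_\pi^2},
 \qquad Z\equiv f_\pi\pi_*,\quad \pi_*\equiv\pi(z_m).
\end{equation}

Let $R(z)=\int_z^{z_m}P$, so that $g_{n\pi\pi}=\int dz\,\psi_n'R$. The
functions $\sqrt w\,\psi_n'/m_n$ are orthonormal. By Bessel's
inequality the sum in Eq.~(\ref{bound}) is at most $\int dz\,R^2/w$.
Now $P=y\varphi'-(\pi-\varphi)y'$, where $y'\le0$ and $\pi\le\pi_*$.
Replacing $\pi$ by $\pi_*$ increases $P$ and turns it into a total
derivative, so
\begin{equation}\label{R1}
 R\le y\,(\pi_*-\varphi).
\end{equation}
It follows that $R'\le-y\varphi'\le-R\varphi'/(\pi_*-\varphi)$. Since
$R(0)=1$, this integrates to $R\le1-\varphi/\pi_*$. Multiplying the two
bounds on $R$ and using $1/w=\varphi'/y$, we obtain
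\begin{equation}
 \int\!dz\,\frac{R^2}{w}\le\frac1{\pi_*}\int_0^{\pi_*}\!d\varphi\,
 (\pi_*-\varphi)^2=\frac{\pi_*^2}3 ,
\end{equation}
which is Eq.~(\ref{bound}).

In the chiral limit Eq.~(\ref{R1}) is an equality, and at $z=0$ it
gives $Z=1$. Otherwise $\pi_*=m_\pi^2\int y/u$ and
$1=m_\pi^2\int y^2/u$, and the Schwarz inequality gives
\begin{equation}
 1\le Z^2\le m_\pi^2f_\pi^2\int\!\frac{dz}u .
\end{equation}
For the hard wall the right-hand side is less than
$m_\pi^2f_\pi^2/(2m_q\sigma)$. Thus $Z-1$ is controlled by the
violation of the Gell-Mann--Oakes--Renner relation. In the fit below
$Z=1.01$.

The factor 3 in Eq.~(\ref{bound}) is not new. In the chiral limit it
appears as an exact sum rule for $u=0$~\cite{HS,SaSu}, and as a sum
rule with a scalar remainder in Ref.~\cite{DP}. Related inequalities
follow from deformed backgrounds~\cite{HRS} and from positivity of pion
scattering~\cite{AR,FPRS}. The form above holds for arbitrary profiles
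and finite quark mass, which lets us turn it into a limit on fits.

We use the data and the error measure of EKSS,
$\varepsilon_{\rm rms}^2=\frac14\sum_O\delta_O^2$, where $\delta_O$ is
the fractional error of each observable in Table~\ref{tab:fit}. The
data give $\grpp f_\pi/m_\rho=0.7182$. Equation~(\ref{bound}) therefore
requires
\begin{equation}
 (1+\delta_g)(1+\delta_f)\le k(1+\delta_{m_\rho}),\qquad k=0.8039\,Z .
\end{equation}
Put $2d^2=\delta_g^2+\delta_f^2$. We may take $d<1/2$, since otherwise
the error exceeds 35\%. The left-hand side is then at least $(1-d)^2$,
which lies above its tangent at $d=0.075$. Hence
$1.85\,d+k\delta_{m_\rho}\ge0.9943-k$, and the Schwarz inequality gives
\begin{equation}\label{floor}
 \varepsilon_{\rm rms}\ge\frac{0.9943-k}{2\sqrt{1.712+k^2}} .
\end{equation}
This is 6.2\%, 5.9\% and 5.6\% for $Z=1$, $1.01$ and $1.02$. It holds
even if the other four observables are fitted exactly, and it makes no
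charge for the parameters hidden in $w$ and $u$.

\sect{5D action and matching of the cubic coupling.}%
We now consider the action
\begin{multline}\label{S}
 S=\int\!d^5x\sqrt g\,\tr\Bigl\{|DX|^2-3|X|^2\\
 +\frac{F_L^2+F_R^2}{4\g^2}+\frac{i\kappa}{12\g^2}(F_L^3+F_R^3)\Bigr\},
\end{multline}
where $F^3=F_M{}^NF_N{}^PF_P{}^M$,
$F_{MN}=\d_MA_N-\d_NA_M-i[A_M,A_N]$, and the generators are
$t^a=\sigma^a/2$. EKSS have $\kappa=0$. The new term leaves all masses
and decay constants unchanged.

Let $B_M=V^3_M$, and let $W_M$ be the charged component
$(V^1_M-iV^2_M)/\sqrt2$, with field strengths $B_{MN}$ and $W_{MN}$.
Taking the trace in Eq.~(\ref{S}) gives the vertex
\begin{equation}\label{vertex}
 {\cal L}_3=-\frac{i\kappa}4\,\frac{w}{a^2}\,B_{MN}W^*_{MP}W_{NP}.
\end{equation}
Since $F_{L,R}=F_V\pm F_A$, the charged axial field has the same
vertex.

At short distances both QCD and the model are conformal. One of the two
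structures in $\<JJJ\>$ is fixed by the Ward identity, so a single
configuration suffices to determine $\kappa$. We choose a weak constant
field $B_{\mu\nu}$ and compute the effective action
$\int_{x,x'}W_\mu^*(x)K_{\mu\nu}W_\nu(x')$ for the charged source. The
kernel is a straight Wilson line times a function of $r=x-x'$. We need
the part $K^{(1)}$ of this function that is linear in $B$, at $r\ne0$.
Define
\begin{equation}
 b=\frac1{2\g^2}=\frac{N_c}{24\pi^2},\quad
 N_{\mu\nu}(r)=\frac{(r_\mu B_{\nu\lambda}-r_\nu B_{\mu\lambda})r_\lambda}{r^2}.
\end{equation}

In QCD the two quarks have charges $e=\pm\frac12$. Without its Wilson
line, the propagator is
\begin{equation}
 S_e(r)=\frac{\gamma\cdot r}{2\pi^2r^4}
 -\frac{ie}{16\pi^2r^2}\,\gamma_{\alpha\beta\lambda}\,r_\alpha B_{\beta\lambda}
 +O(B^2),
\end{equation}
with $\gamma_{\alpha\beta\lambda}$ the antisymmetrized product. The
quark loop is
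$K_{\mu\nu}=-\frac12N_c\,{\rm tr}[\gamma_\mu S_{1/2}(r)\gamma_\nu S_{-1/2}(-r)]$.
Using
${\rm tr}[\gamma_\mu\gamma_{\alpha\beta\lambda}\gamma_\nu\gamma_\tau]\,
r_\alpha B_{\beta\lambda}r_\tau=-8r^2(B+N)_{\mu\nu}$, we find
\begin{equation}\label{KQCD}
 K^{(1)}_{\rm QCD}=\frac{ib}{\pi^2r^4}\,\bigl[\,3B+3N(r)\bigr].
\end{equation}

In the bulk, a constant $B_{\mu\nu}$ independent of $z$ solves the
field equations. Let $D_\mu=\d_\mu-iB_\mu$. In the gauge
$W_z=D\cdot W=0$, the Yang-Mills equation is
\begin{equation}
 z\d_z\Bigl(\frac1z\d_zW\Bigr)=\Delta W,\quad
 \Delta_{\mu\nu}=-D^2\delta_{\mu\nu}+2iB_{\mu\nu}.
\end{equation}
This is the equation without background, with $Q^2$ replaced by
$\Delta$. On transverse sources the kernel is therefore
$\Delta\Pi(\Delta)$, where $\Pi(Q^2)=-b\ln Q^2$ is the usual
correlator~\cite{EKSS}. The identity $\Delta_{\mu\nu}D_\nu=-D_\mu D^2$
allows us to restore gauge invariance:
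\begin{equation}\label{KYM}
 K^{\rm YM}_{\mu\nu}=[\Delta\Pi(\Delta)]_{\mu\nu}+D_\mu\Pi(-D^2)D_\nu .
\end{equation}
To first order in $B$, a function of $-D^2$ is the Wilson line times
its free kernel. In terms of the momentum $q$ conjugate to $r$, a
factor $D_\mu$ on the left or on the right then acts as
$iq_\mu\mp\frac12B_{\mu\lambda}\d/\d q_\lambda$. The linear part of
Eq.~(\ref{KYM}) becomes
\begin{equation}\label{KYM1}
 \tfrac{3i}2\,\Pi\,B+iq^2\,\Pi'\,[2B+N(q)],
\end{equation}
with $\Pi'=d\Pi/dq^2$.

The vertex (\ref{vertex}) is already linear in $B$. We evaluate it on
the transverse solution with profile ${\cal V}=QzK_1(Qz)$. The equation
of motion gives
\begin{equation}
 \int_0^\infty\!\!dz\,z({\cal V}'^2+Q^2{\cal V}^2)
 =\int_0^\infty\!\!dz\,z^2\Bigl(\frac{{\cal VV}'}z\Bigr)'=1 .
\end{equation}
The transverse projection of $B$ is $B+N(q)$, so the vertex adds
$-\frac12i\kappa b\,[B+N(q)]$ to Eq.~(\ref{KYM1}). At $r\ne0$, constants
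drop out of the Fourier transform, while $\ln q^2\to-1/(\pi^2r^4)$ and
$N(q)\to-[B+2N(r)]/(\pi^2r^4)$. Altogether,
\begin{equation}\label{K5D}
 K^{(1)}_{\rm 5D}=\frac{ib}{\pi^2r^4}
 \Bigl[\frac{5+\kappa}2\,B+(2+\kappa)N(r)\Bigr].
\end{equation}
Comparison with Eq.~(\ref{KQCD}) gives two equations for one unknown.
Both are solved by
\begin{equation}\label{kappa}
 \kappa=1 .
\end{equation}

As a check, a loop of free scalars gives $\frac32B$ in the bracket,
which corresponds to $\kappa=-2$. In a supersymmetric theory, fermions
and scalars contribute to $b$ in the ratio $2:1$. Their average is
$\kappa=0$, in agreement with Ref.~\cite{FMMR}. The minimal action thus
has the three-current correlator of an equal mixture of quarks and
squarks.

\sect{Meson interactions and $\grpp$.}%
The argument of Refs.~\cite{KL,Grigoryan} against an $F^3$ contribution
is that a longitudinal axial field has no linearized field strength.
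This is true of $F^A_{\mu\nu}$, but not of the mixed components. For a
4D pion field $\phi(x)$ one has $F^A_{z\mu}=\varphi'(z)\d_\mu\phi$.
These are the components that produce the term $y^2/w$ in
Eq.~(\ref{P}).

Inserting them in Eq.~(\ref{vertex}) gives
\begin{equation}
 {\cal L}_3=-\frac{i\kappa}4\,\frac{y^2}{wa^2}\,
 B_{\mu\nu}\,\d_\mu\phi^*\d_\nu\phi .
\end{equation}
Let $j_\mu=\phi^*\d_\mu\phi-\phi\,\d_\mu\phi^*$. For transverse $B_\mu$
of momentum $Q$, an integration by parts turns
$B_{\mu\nu}\d_\mu\phi^*\d_\nu\phi$ into $\frac12Q^2B\cdot j$. The
minimal coupling is $iP\,B\cdot j$. The pion form factor is therefore
\begin{equation}\label{Fpi}
 F_\pi(Q^2)=\int\!dz\,{\cal V}(Q,z)
 \Bigl[P-\frac{\kappa Q^2}{8a^2}\,\frac{y^2}w\Bigr],
\end{equation}
where ${\cal V}$ is the vector bulk-to-boundary propagator. Its pole at
$Q^2=-m_\rho^2$ gives
\begin{equation}\label{g}
 \grpp=\int\!dz\,\psi_\rho
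 \Bigl[P+\frac{\kappa m_\rho^2}{8a^2}\,\frac{y^2}w\Bigr].
\end{equation}
Since $\psi_\rho>0$, the QCD value of $\kappa$ increases $\grpp$ in
every background.

Equation~(\ref{Fpi}) also provides an independent test of
Eq.~(\ref{kappa}). Suppose that $a$ and $w$ approach their AdS forms as
$z\to0$, and that $u(\pi-\varphi)^2=o(z)$, as in the hard-wall model.
Then $P$ and $y^2/w$ both tend to $\g^2f_\pi^2z$. At large $Q$ we have
$\int z{\cal V}\,dz=2/Q^2$ and $\int z^3{\cal V}\,dz=16/Q^4$, so
\begin{equation}\label{tail}
 \lim_{Q^2\to\infty}Q^2F_\pi(Q^2)=8\pi^2f_\pi^2\,(1-\kappa).
\end{equation}
In QCD the asymptotic form is $16\pi\alpha_sf_\pi^2$~\cite{pQCD}. It
vanishes at order $\alpha_s^0$, the order to which the model is
matched. The minimal result $8\pi^2f_\pi^2$~\cite{GR} is known to
conflict with this~\cite{Rad}. The value $\kappa=1$, obtained without
any reference to the pion, removes the conflict exactly. The same
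absence of a $1/Q^2$ term is familiar from quark-triangle sum
rules~\cite{NR}.

\sect{A solvable background.}%
The ``cosh'' model of Son and Stephanov~\cite{SS} shows the effect in
closed form. It has $m_q=0$, $u=0$, $w=a/\g^2$ and
$a=\Lambda/\sin\Lambda z$, and the axial field vanishes at
$\Lambda z_m=\pi/2$. In the variable $s=\cos\Lambda z$ the vector
equation is $(1-s^2)\d_s^2\psi=-(m^2/\Lambda^2)\psi$, and
$P\,dz=|ds|$. One finds $m_\rho^2=2\Lambda^2$, $f_\pi=\Lambda/\g$,
$F_\rho=\sqrt6\Lambda^2/\g$ and $\psi_\rho=\sqrt{3/2}\,\g(1-s^2)$.
Equation~(\ref{g}) gives
\begin{equation}\label{gcosh}
 \grpp=\frac{m_\rho}{\sqrt3f_\pi}\Bigl(1+\frac\kappa5\Bigr).
\end{equation}
At $\kappa=0$ this saturates Eq.~(\ref{bound}), so that bound is sharp.
At $\kappa=1$ it gives $m_\rho^2=\frac{25}{12}\grpp^2f_\pi^2$, within
about 4\% of the Kawarabayashi-Suzuki-Riazuddin-Fayyazuddin
relation~\cite{KSRF}.

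For the form factor, let $\xi=Q^2/\Lambda^2$ and
$M_k=\int_0^1ds\,(1-s^2)^k{\cal V}$. We have
$(1-s^2)\d_s^2{\cal V}=\xi{\cal V}$, with ${\cal V}=1$ at $s=1$ and
$\d_s{\cal V}=0$ at $s=0$. Integration by parts yields
$(\xi+2)M_0=2$ and $(\xi+12)M_1=8M_0$. Since
$F_\pi=M_0-\kappa\xi M_1/8$,
\begin{equation}
 F_\pi(Q^2)=\frac{m_\rho^2}{m_\rho^2+Q^2}\,
 \frac{6m_\rho^2+(1-\kappa)Q^2}{6m_\rho^2+Q^2},
\end{equation}
and $r_\pi^2=(6+\kappa)/m_\rho^2$.

With $m_\rho$ as the only input, $f_\pi=87.3$~MeV and
$F_\rho^{1/2}=343$~MeV. The cubic term raises $\grpp$ from 5.13 to 6.16
and $r_\pi$ from 0.623 to 0.673~fm. The measured values are 6.03 and
0.659~fm~\cite{PDG}. This background describes the $a_1$ less well:
$m_{a_1}$ is too large by 9\% and $F_{a_1}^{1/2}$ by 18\%. For the full
set of observables we return to the hard wall.

\sect{Predictions.}%
We keep the quark mass finite and introduce
\begin{equation}
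 t=\frac{z^2}{z_m^2},\quad \beta=\frac{\g^2\sigma^2z_m^6}4,\quad
 \eta=\frac{m_q}{\sigma z_m^2},\quad \mu=\frac{m^2z_m^2}4 ,
\end{equation}
where $m$ is a meson mass. A dot denotes $d/dt$, and integrals run over
$0<t<1$.

The $a_1$ profile obeys $t\ddot\psi=[\beta(t+\eta)^2-\mu]\psi$. We write
$\psi=tH$ with $H=\sum_{n\ge0}c_nt^n$ and $c_0=1$. Then
\begin{equation}\label{rec1}
 c_{n+1}=\frac{(\beta\eta^2-\mu)c_n+2\beta\eta c_{n-1}+\beta c_{n-2}}{(n+1)(n+2)} .
\end{equation}
The $\rho$ is obtained by setting $\beta=0$. For either meson the mass
follows from $\dot\psi(1)=0$. The decay constant is
$F=\sqrt{8/{\cal N}}/(\g z_m^2)$, with ${\cal N}=\int tH^2$.

For the pion, let $p=(t+\eta)\pi$ and $e=p-(t+\eta)\varphi$.
Equations~(\ref{pion}) imply $t\ddot p=-\mu e$ and
$t\ddot\varphi=-\beta(t+\eta)e$. The Taylor coefficients satisfy
\begin{equation}\label{rec2}
 p_{n+1}=-\frac{\mu e_n}{n(n+1)},\quad
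 \varphi_{n+1}=-\frac{\beta(\eta e_n+e_{n-1})}{n(n+1)},
\end{equation}
where $e_n=p_n-\eta\varphi_n-\varphi_{n-1}$. The starting values are
$p_0=\varphi_0=e_0=0$, $\varphi_1=1$ and $p_1=\mu/(\beta\eta)$. With
$Y=\dot\varphi$ and $E=e/t$, the mass follows from $Y(1)=0$. Setting
${\cal P}=Y^2+\beta tE^2$ and ${\cal N}_\pi=\int{\cal P}$, we have
\begin{align}
 f_\pi&=\frac{\sqrt{2/{\cal N}_\pi}}{\g z_m},\\
 \grpp&=\frac{\g\sqrt{2/{\cal N}_\rho}}{{\cal N}_\pi}
 \Bigl(I_0+\frac{\kappa\mu_\rho}2I_1\Bigr),\label{gnum}
\end{align}
where $I_0=\int tH_\rho{\cal P}$ and $I_1=\int t^2H_\rho Y^2$. Here
$f_\pi$ is defined at the pion pole. The EKSS definition, at $q^2=0$,
differs from it at order $m_q^2$.

We choose the rounded values $\beta=6$, $\eta=0.009$ and
$1/z_m=335$~MeV, that is, $\sigma=(308\ {\rm MeV})^3$ and
$m_q=2.35$~MeV. A full minimization could only lower the error. The
series define entire functions, and eighteen terms give four decimals.
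The eigenvalues are
\begin{equation}
 \mu_\pi=0.04415,\quad \mu_\rho=1.4458,\quad \mu_{a_1}=3.402 .
\end{equation}
The profiles are listed in Table~\ref{tab:prof}. Boole's rule applied
to the table gives
\begin{gather}
 {\cal N}_\pi=0.7913,\quad{\cal N}_\rho=0.1864,\quad{\cal N}_{a_1}=0.0658,
 \nonumber\\
 I_0=0.1950,\qquad I_1=0.0330 .
\end{gather}
Simpson's rule agrees with each of these to about 0.1\% or better. We
also find $\pi(1)=0.7988$, so that $Z=\pi(1)/{\cal N}_\pi=1.009$.

\begin{table}[t]
\caption{Profiles for $\beta=6$, $\eta=0.009$. The last two columns are
${\cal V}=Qz[K_1(Qz)+I_1(Qz)K_0(Qz_m)/I_0(Qz_m)]$, in terms of modified
Bessel functions, at $Q^2=1.60$ and $2.45$~GeV$^2$.}\label{tab:prof}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$8t$ & $H_\rho$ & $H_{a_1}$ & $Y$ & $E$ & ${\cal V}_{1.60}$ & ${\cal V}_{2.45}$\\ \hline
0 & 1      & 1      & 1      & 0.8086 & 1     & 1\\
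1 & 0.9123 & 0.8030 & 0.9610 & 0.6834 & 0.474 & 0.370\\
2 & 0.8298 & 0.6375 & 0.8699 & 0.5669 & 0.310 & 0.213\\
3 & 0.7523 & 0.5024 & 0.7467 & 0.4644 & 0.224 & 0.138\\
4 & 0.6796 & 0.3950 & 0.6067 & 0.3787 & 0.172 & 0.097\\
5 & 0.6113 & 0.3120 & 0.4600 & 0.3113 & 0.140 & 0.073\\
6 & 0.5474 & 0.2501 & 0.3114 & 0.2625 & 0.121 & 0.059\\
7 & 0.4876 & 0.2061 & 0.1601 & 0.2325 & 0.110 & 0.051\\
8 & 0.4318 & 0.1771 & 0      & 0.2221 & 0.107 & 0.049\\
\end{tabular}
\end{ruledtabular}
\end{table}

Equation~(\ref{gnum}) becomes $\grpp=5.07+0.62\,\kappa$. The seven
observables are shown in Table~\ref{tab:fit}. Their rms error is 5.5\%,
compared with 8.6\% for the best fit of EKSS. It is also below the
limit (\ref{floor}) for every minimal model with $Z\le1.02$. The margin
over that limit is modest, but it is reached with three parameters,
while the limit allows two arbitrary functions.

\begin{table}[t]
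\caption{Hard-wall results. Masses and decay constants are in MeV. The
data and the $\kappa=0$ column (Model B) are from Ref.~\cite{EKSS}.
Both models have three parameters.}\label{tab:fit}
\begin{ruledtabular}
\begin{tabular}{cccc}
Observable & Measured & $\kappa=0$ & $\kappa=1$\\ \hline
$m_\pi$            & 139.6 & 141  & 141\\
$m_\rho$           & 775.8 & 832  & 806\\
$m_{a_1}$          & 1230  & 1220 & 1236\\
$f_\pi$            & 92.4  & 84.0 & 84.8\\
$F_\rho^{1/2}$     & 345   & 353  & 342\\
$F_{a_1}^{1/2}$    & 433   & 440  & 444\\
$\grpp$            & 6.03  & 5.29 & 5.69\\ \hline
$\varepsilon_{\rm rms}$ & & 8.6\% & 5.5\%\\
\end{tabular}
\end{ruledtabular}
\end{table}

The form factor played no part in the choice of parameters. In the
present variables it is
\begin{equation}
 F_\pi(Q^2)=\frac1{{\cal N}_\pi}\int{\cal V}\,
 \Bigl({\cal P}-\frac{\kappa Q^2z_m^2}8\,tY^2\Bigr).
\end{equation}
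We integrate the $t\ln t$ term of ${\cal V}$ exactly and the rest from
Table~\ref{tab:prof}, with an accuracy of about 0.01. At $Q^2=1.60$ and
$2.45$~GeV$^2$ the minimal coupling gives 0.31 and 0.23. With
$\kappa=1$ these become 0.25 and 0.16. The measured values are
$0.243\pm0.012$ and $0.167\pm0.010$~\cite{Horn}. At small $Q^2$ the
improvement is only partial. The expansion
${\cal V}\simeq1-\frac14Q^2z_m^2t(1-\ln t)$ shows that $r_\pi$ rises
from 0.58 to 0.61~fm, which is still 7\% too small.

\sect{Discussion and outlook.}%
The coefficient of $F^3$ is fixed by QCD on the same footing as $\g$.
Once it is included, the model has the correct parity-even three-current
correlator at short distances and no pion form factor tail at order
$\alpha_s^0$. It also fits the light mesons better than a change of
background can. Several limitations remain.
(i) Both $\g$ and $\kappa$ were matched at order $\alpha_s^0$.
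Reproducing the perturbative tail through Eq.~(\ref{tail}) would
require $\kappa=1-2\alpha_s/\pi$, which reduces the effect in
proportion. A consistent treatment at that order must also correct
$\g$ and the metric.
(ii) Operators such as $X^\dagger F_LXF_R$, which are probed by
four-point functions, are still omitted. They affect mesons through the
condensate, and models that include them need not obey
Eq.~(\ref{bound}). Reference~\cite{KKW} fitted two such couplings and
reproduced the $\rho$ width, but with $f_\pi$ between 72 and 79~MeV.
Fixing them from QCD is the natural next step.
(iii) Since $\kappa$ is of order one, the derivative expansion has no
small parameter. Causality suggests that such a vertex comes with
higher-spin states not far above the $\rho$~\cite{CEMZ}. QCD has these
states, but the model does not.
(iv) Equations~(\ref{Fpi}) and (\ref{g}) apply to any asymptotically
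AdS background. Existing soft-wall results for $\grpp$ and $F_\pi$ can
therefore be corrected by one additional integral, without refitting
their spectra.

\end{document}
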